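\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pr}{\operatorname{pr}}

\title[Tilings of the square by rectangles of several shapes]
{Lopsided relations, series-parallel synthesis, and tilings of the square by rectangles of several shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{52C20; 12J20, 94C05}
\keywords{Tiling by similar rectangles; guillotine tiling; algebraic conjugates; series-parallel network; lopsided polynomial; place of a field.}

\begin{document}

\begin{abstract}
We prove that rectangles with algebraic side ratios $x_1,\ldots,x_n$ tile a square if and only if every embedding $\sigma\colon\Q(x_1,\ldots,x_n)\to\C$ satisfies
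$$\max_{j}\ \re\sigma(x_j)>0.$$
Here the tiles may be rescaled and rotated, and guillotine cuts always suffice. This extends the theorem of Freiling--Rinne and Laczkovich--Szekeres from one shape to any number of shapes. We show that the same criterion is valid for two arbitrary real ratios, and that it fails for three. The proof combines an $\ell^1$ certificate for the absence of conjugates in the left half-plane with a series-parallel realization of this certificate. As a consequence, we also determine which sets of algebraic shapes tile every rectangle whose side ratio lies in the field they generate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

By a theorem of Freiling and Rinne \cite{FR} and of Laczkovich and Szekeres \cite{LS}, a square can be cut into finitely many rectangles with side ratio $x$ if and only if $x$ is algebraic and all its conjugates have positive real parts. In this case a tiling can be read off from a continued fraction
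\begin{equation}\label{eq:cf}
c_1x+\cfrac{1}{c_2x+\cdots+\cfrac{1}{c_mx}}=1
\end{equation}
with positive rational coefficients. For several shapes, the problem of deciding which rectangles can be tiled was posed by Freiling, Laczkovich and Rinne \cite[p.~218]{FLR} and by Keating and King \cite[p.~3]{KK}; see \cite[Problem 1.2]{PS}.

All rectangles and polygons below have sides parallel to the coordinate axes. The ratio of a rectangle is its width divided by its height. Given positive numbers $x_1,\ldots,x_n$, we say that they \emph{tile} a polygon if it is a finite union of nonoverlapping rectangles with ratios in $\{x_1^{\pm1},\ldots,x_n^{\pm1}\}$. Thus each shape may be used any number of times, at any scale and in both orientations. A tiling of a rectangle is a \emph{guillotine} tiling if it is obtained by repeatedly cutting one rectangle into two. We put $K=\Q(x_1,\ldots,x_n)$. The following is known.
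\begin{enumerate}
\item The ratio of any rectangle tiled by $x_1,\ldots,x_n$ lies in $K$. This goes back to Dehn \cite{Dehn}. If tiles are also allowed to be subtracted, there is no other restriction \cite{KK}.
\item For $n=1$, the rectangles that can be tiled are described in \cite{FLR} by means of odd positive real rational functions. The criterion for the square extends to polygons with rational vertices \cite{SD}.
\item For arbitrary $n$, Prasolov and Skopenkov \cite[Theorem 1.3]{PS} used the electrical networks of \cite{BSST} to obtain a necessary condition in terms of positive real functions of several variables. They point out that this condition is not algorithmic.
\item When $x_1,\ldots,x_n$ are irrationals from one quadratic field, Sharov \cite{Sharov} found all the rectangles that can be tiled.
\end{enumerate}
To our knowledge, beyond one quadratic field no criterion has been available for tiling the square itself, even with two shapes. The expansion \eqref{eq:cf} rests on the Foster--Cauer synthesis of reactance functions (see \cite{PS}), which is a one-variable procedure.

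In this paper we solve the problem of tiling the square for any number of algebraic ratios, and for two arbitrary real ratios. In both cases, $x_1,\ldots,x_n$ tile a square if and only if
\begin{equation}\label{H}
\text{for every field embedding $\sigma\colon K\to\C$ there is $j$ with $\re\sigma(x_j)>0$,}\tag{H}
\end{equation}
and then there is a guillotine tiling (Theorems \ref{thm:alg} and \ref{thm:two}). In particular, the problem is decidable for algebraic ratios. For instance, $\sqrt2,\sqrt3,\sqrt6$ tile a square, although no two of them do. The range of the criterion is sharp, as we give three real ratios that satisfy \eqref{H} and do not tile a square. For arbitrary real ratios, \eqref{H} is necessary, and it becomes sufficient when embeddings are replaced by places.

The sufficiency is proved in two steps. First, after a Cayley transform, Gelfand's theory converts the absence of conjugates in a closed disk into a lopsided linear relation, that is, one in which a single coefficient outweighs all the others together. This is the mechanism of Gelfand's proof of Wiener's lemma, and certificates of this kind appear in Purbhoo's Nullstellensatz for amoebas \cite{Pur}. Second, we realize a lopsided relation by a series-parallel network, and hence by a guillotine tiling. The scheme of an Archimedean certificate followed by a finite realization is used in \cite{GKVVW} to obtain contractive determinantal representations for multiples of stable polynomials. The certificate there is a sum of Hermitian squares and the realization is a general contractive matrix, whereas a tiling requires a planar network. For two transcendental ratios, one must in addition deal with the points where an algebraic curve touches the product of two closed left half-planes.

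In Section \ref{sec:Sums} we prove a Nullstellensatz for sets of positive numbers closed under addition and inversion. In Section \ref{sec:Alg} we apply it to algebraic ratios, and we also characterize the sets of such ratios that tile every rectangle permitted by Dehn's theorem. Section \ref{sec:Two} treats two real ratios and contains the counterexample for three.

\section{Sums and Reciprocals}\label{sec:Sums}

In this section, $K$ is any subfield of $\R$, and $S\subseteq K$ is a nonempty set of positive numbers such that
$$s,s'\in S\quad\Longrightarrow\quad s+s'\in S,\quad 1/s\in S.$$
Then $S$ is closed under the parallel sum $ss'/(s+s')=(1/s+1/s')^{-1}$. It is also closed under multiplication by positive rationals, since $s/m=(m\cdot s^{-1})^{-1}$. We will determine when $1\in S$. Put
$$s(a)=\frac{1+a}{1-a},\qquad W=\{a\in(-1,1)\colon a\ne0,\ s(a)\in S\}.$$

\begin{lem}\label{lem:W}
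If $a,b\in W$, then $-a\in W$, $ab\in W$, and
\begin{equation}\label{eq:basic}
\frac{(1+a)(1+b)}{1-ab}\in S.
\end{equation}
\end{lem}

{\it Proof.}
We have $s(-a)=1/s(a)$ and
$$s(ab)=\frac{1}{s(a)+s(b)}+\frac{s(a)s(b)}{s(a)+s(b)},\qquad
\frac{(1+a)(1+b)}{1-ab}=\frac{2}{s(-a)+s(-b)}.$$
\hfill $\square$

The formula for $s(ab)$ is familiar from the Bott--Duffin synthesis \cite{BD}. In the next lemma, a polynomial is paired with its reflection, as in Rudin's construction of rational inner functions on the polydisk \cite[Chapter 5]{Rudin}.

\begin{lem}\label{lem:reflect}
Let $a_1,\ldots,a_N\in W$ and $c_1,\ldots,c_N\in\Q$ satisfy
$$\sum_{i=1}^N|c_i|\le1,\qquad \sum_{i=1}^N\frac{c_i}{a_i}=-1.$$
Then $p=1+\sum_{i=1}^Nc_ia_i$ belongs to $S$.
\end{lem}

{\it Proof.}
The sums $\sum c_i/a_i$ and $\sum c_ia_i$ do not change if we replace a pair $(c_i,a_i)$ by $(-c_i,-a_i)$, or if we append two pairs $(c,a_1)$ and $(c,-a_1)$. We may therefore assume that $c_i\ge0$, $\sum c_i=1$, and $N\ge2$. Let $M=a_1\cdots a_N$ and $b_i=M/a_i\in W$. Applying \eqref{eq:basic} to the pairs $a_i,b_i$ and $a_i,-b_i$, we get
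$$\frac{1+M+a_i+b_i}{1-M}\in S,\qquad \frac{1-M+a_i-b_i}{1+M}\in S.$$
Form the convex combinations of these numbers with the weights $c_i$. Since $\sum c_ib_i=-M$, the results are
$$\frac{p}{1-M}\in S,\qquad \frac{p}{1+M}\in S.$$
The sum of their reciprocals is $2/p$. Hence $p\in S$.
\hfill $\square$

\begin{lem}\label{lem:lopsided}
Let $a_1,\ldots,a_N\in W$ and $c_1,\ldots,c_N\in\Q$ satisfy
\begin{equation}\label{eq:lopsided}
\sum_{i=1}^N|c_i|<1,\qquad \sum_{i=1}^N\frac{c_i}{a_i}=1.
\end{equation}
Then $1\in S$.
\end{lem}

{\it Proof.}
Since $W$ is closed under multiplication, we can raise the relation in \eqref{eq:lopsided} to a power and expand. So we may assume that $\sum|c_i|\le1/10$. Put $\gamma=\sum c_ia_i$.

Let $q(t)=1+\sum_{l\ge1}q_lt^l\in\Q[t]$ be such that $q(1)=0$ and $\sum_{l\ge1}|q_l|10^{-l}\le1$. Expanding the powers of $\gamma$ gives $q(\gamma)=1+\sum_rc'_ra'_r$, where each $a'_r$ is a product of some of the $a_i$. Moreover,
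$$\sum_r|c'_r|\le1,\qquad \sum_r\frac{c'_r}{a'_r}=\sum_{l\ge1}q_l\Big(\sum_i\frac{c_i}{a_i}\Big)^l=-1.$$
By Lemma \ref{lem:reflect}, $q(\gamma)\in S$. This applies to the three polynomials
\begin{gather*}
(1-t)(1+6t)=1+5t-6t^2,\qquad (1-t)(1-3t)=1-4t+3t^2,\\
(1-t)(1-2t)(1-3t)=1-6t+11t^2-6t^3.
\end{gather*}
The last two give
$$\frac{2}{(1-2\gamma)(1-3\gamma)}=\frac{1}{(1-\gamma)(1-3\gamma)}+\frac{1}{(1-\gamma)(1-2\gamma)(1-3\gamma)}\in S,$$
so that $(1-2\gamma)(1-3\gamma)\in S$. Using the first one, we conclude that
$$2=(1-\gamma)(1+6\gamma)+(1-2\gamma)(1-3\gamma)\in S.$$
\hfill $\square$

By a \emph{place} of $K$ we mean a map $\varphi\colon K\to\C\cup\{\infty\}$ that is finite exactly on a valuation ring of $K$, and restricts there to a unital homomorphism whose kernel is the maximal ideal. Every embedding $K\to\C$ is a place. By Chevalley's extension theorem \cite[Lemma 5.19 and Theorem 5.21]{AM}, every unital homomorphism from a subring of $K$ to $\C$ extends to a place. We write
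$$\Pi=\{z\in\C\colon \re z\le0\}\cup\{\infty\}.$$
The following is the main result of this section.

\begin{thm}\label{thm:null}
One has $1\notin S$ if and only if $\varphi(S)\subseteq\Pi$ for some place $\varphi$ of $K$.
\end{thm}

{\it Proof.}
The ``if'' part holds because $\varphi(1)=1$. Suppose that $1\notin S$. Let $\mathcal A$ be the $\Q$-linear span of the numbers $1/a$ with $a\in W\cup\{1\}$. By Lemma \ref{lem:W}, $\mathcal A$ is a subring of $K$, and
$$\|r\|=\inf\Big\{\sum|c_i|\colon r=\sum\frac{c_i}{a_i},\ c_i\in\Q,\ a_i\in W\cup\{1\}\Big\}$$
is a submultiplicative seminorm on $\mathcal A$.

We have $\|1\|=1$. Indeed, otherwise $1=c_0+\sum_{i\ge1}c_i/a_i$ with $a_i\in W$ and $|c_0|+\sum_{i\ge1}|c_i|<1$. Subtracting $c_0$ and dividing by $1-c_0$, we get a relation \eqref{eq:lopsided}, contrary to Lemma \ref{lem:lopsided}.

The separated completion of $\mathcal A$ is therefore a nonzero commutative unital real Banach algebra. By the Gelfand--Mazur theorem, its quotient by a maximal ideal is $\R$ or $\C$. This yields a unital homomorphism $\chi\colon\mathcal A\to\C$ with $|\chi(r)|\le\|r\|$. Extend $\chi$ to a place $\varphi$ of $K$.

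If $s\in S$, then $\zeta=(s+1)/(s-1)$ is the reciprocal of an element of $W$, so $|\varphi(\zeta)|\le1$. Since $s=(\zeta+1)/(\zeta-1)$, it follows that $\varphi(s)\in\Pi$.
\hfill $\square$

\section{Tilings with Algebraic Ratios}\label{sec:Alg}

From now on, $x_1,\ldots,x_n$ are positive numbers, $K=\Q(x_1,\ldots,x_n)$, and $S$ is the smallest set that contains $x_1,\ldots,x_n$ and is closed under addition and inversion. Placing two rectangles of equal height side by side adds their ratios, and a quarter turn inverts the ratio. Hence every rectangle with ratio in $S$ has a guillotine tiling by $x_1,\ldots,x_n$.

We begin with the obstruction, which comes from the standard method of generalized areas \cite{FLR,KK}. Let $f,g$ be $\Q$-linear maps from $\R$ to a field of characteristic zero, and let a polygon $\Omega$ be divided into rectangles of widths $u_i$ and heights $v_i$. Then
\begin{equation}\label{eq:area}
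\sum_if(u_i)g(v_i)
\end{equation}
depends only on $\Omega$, because any two divisions have a common refinement by a grid. If $f(1)=g(1)=1$ and $\Omega$ has rational vertices, then \eqref{eq:area} is the area of $\Omega$. We fix a $K$-linear map $\pr\colon\R\to K$ with $\pr(1)=1$.

\begin{lem}\label{lem:nec}
Let $x_1,\ldots,x_n$ be arbitrary positive numbers.
\begin{itemize}
\item[(a)] If they tile some polygon with rational vertices, then \eqref{H} holds.
\item[(b)] Let $\sigma\colon K\to\C$ be an embedding and $\epsilon=\pm1$ a sign such that $\epsilon\re\sigma(x_j)\ge0$ for all $j$. If $x_1,\ldots,x_n$ tile a rectangle of ratio $r\in K$, then $\epsilon\re\sigma(r)\ge0$.
\end{itemize}
\end{lem}

{\it Proof.}
Let $\sigma$ and $\epsilon$ be as in (b), and take $f=\sigma\circ\pr$ and $g=\overline f$. A tile with $u=x_jv$ contributes $\sigma(x_j)|f(v)|^2$ to \eqref{eq:area}, and a tile with $v=x_ju$ contributes $\overline{\sigma(x_j)}|f(u)|^2$. Thus $\epsilon$ times the real part of \eqref{eq:area} is nonnegative. For the rectangle $r\times1$ the sum equals $\sigma(r)$, which proves (b). For a polygon with rational vertices the sum is positive, so $\epsilon=-1$ is impossible. This proves (a).
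\hfill $\square$

\begin{lem}\label{lem:suff}
Let $x_1,\ldots,x_n$ be arbitrary positive numbers. If no place of $K$ sends all of them into $\Pi$, then $1\in S$, so that the square has a guillotine tiling by $x_1,\ldots,x_n$.
\end{lem}

{\it Proof.}
This is immediate from Theorem \ref{thm:null}, since $x_1,\ldots,x_n\in S$.
\hfill $\square$

For every place $\varphi$, the point $(\varphi(x_1),\ldots,\varphi(x_n))$ lies on the smallest closed subvariety of $(\mathbb P^1)^n$ that is defined over $\Q$ and contains $(x_1,\ldots,x_n)$. So Lemma \ref{lem:suff} applies whenever this variety does not meet $\Pi^n$.

\begin{thm}\label{thm:alg}
Let $x_1,\ldots,x_n$ be positive algebraic numbers. The following statements are equivalent:
\begin{itemize}
\item[(i)] $x_1,\ldots,x_n$ tile a square.
\item[(ii)] The square has a guillotine tiling by $x_1,\ldots,x_n$.
\item[(iii)] $x_1,\ldots,x_n$ tile some polygon with rational vertices.
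\item[(iv)] $x_1,\ldots,x_n$ tile every polygon with rational vertices.
\item[(v)] Condition \eqref{H} holds.
\end{itemize}
\end{thm}

{\it Proof.}
The implications (ii)$\Rightarrow$(i)$\Rightarrow$(iv)$\Rightarrow$(iii) are clear, because a polygon with rational vertices can be divided into squares.

(iii)$\Rightarrow$(v) is Lemma \ref{lem:nec}(a).

(v)$\Rightarrow$(ii). The valuation ring of a place of $K$ contains $\Q$ and is integrally closed, so it equals $K$. Thus every place is an embedding, and Lemma \ref{lem:suff} applies.
\hfill $\square$

\begin{cor}\label{cor:sqrt}
Let $d_1,\ldots,d_n$ be positive rationals. Then $\sqrt{d_1},\ldots,\sqrt{d_n}$ tile a square if and only if $\prod_{j\in J}d_j$ is the square of a rational number for some set $J\subseteq\{1,\ldots,n\}$ of odd cardinality.
\end{cor}

{\it Proof.}
The embeddings of $K$ are given by $\sqrt{d_j}\mapsto\chi(d_j)\sqrt{d_j}$, where $\chi$ runs over the characters of the subgroup of $\Q^\times/(\Q^\times)^2$ generated by $d_1,\ldots,d_n$. A character with $\chi(d_j)=-1$ for all $j$ exists if and only if every relation among the $d_j$ in this group has even length.
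\hfill $\square$

A guillotine tiling by $\sqrt2,\sqrt3,\sqrt6$ is encoded in the identity
$$\cfrac{23}{\sqrt2+\cfrac{3}{\sqrt3+\sqrt6}}+\frac{3}{6\sqrt2+5\sqrt3}+\frac{4}{\sqrt2+\sqrt6}=12.$$

The next lemma will be used both for other target rectangles and in Section \ref{sec:Two}. Let $k$ be a number field. We call a nonempty set $P\subseteq k$ a \emph{series-parallel cone} if it is closed under addition and under multiplication by positive rationals, and contains $ab/(a+b)$ whenever $a,b\in P$ and $ab(a+b)\ne0$. We call an embedding $\sigma\colon k\to\C$ \emph{two-sided} for $P$ if the real convex cone generated by $\sigma(P)$ is a real linear subspace of $\C$.

\begin{lem}\label{lem:cone}
Let $P\subseteq k$ be a series-parallel cone, and let $E$ be its $\Q$-linear span.
\begin{itemize}
\item[(a)] If $1\in P$, then $E$ is a field. Write $E\otimes\R=\prod_vE_v$, where each $E_v$ is $\R$ or $\C$. Every real linear functional on $E\otimes\R$ that is nonnegative on $P$ vanishes on each factor $E_v$ induced by a two-sided embedding.
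\item[(b)] If every embedding of $k$ is two-sided for $P$, then $P=E$.
\end{itemize}
\end{lem}

{\it Proof.}
Let $U$ be the interior of the real convex cone generated by $P$ in $E\otimes\R$. Every point of $U$ is a limit of points of $P$. Also,
\begin{equation}\label{eq:interior}
U\cap E\subseteq P.
\end{equation}
Indeed, a point of $U\cap E$ is a combination of finitely many elements of $P$ with positive real coefficients, and rational solutions are dense among the real solutions of a linear system over $\Q$.

(a) Let $a\in P$ be nonzero, of degree $d$ over $\Q$. For a positive rational $c\ne-a$, the number $ca/(a+c)=c-c^2/(a+c)$ lies in $P$, so $1/(a+c)\in E$. Any $d$ of the numbers $1/(a+c)$ are linearly independent over $\Q$, since a dependence would give a nonzero polynomial of degree less than $d$ that vanishes at $a$. Hence $\Q(a)\subseteq E$, and in particular $a^2\in E$. From $2ab=(a+b)^2-a^2-b^2$ we see that $E$ is a subring of $k$, and thus a field.

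Let $\lambda$ be nonnegative on $P$, and let $E_v$ be induced by a two-sided embedding. The convex cone generated by $P$ projects onto all of $E_v$, and therefore so does its interior $U$. Choose $a\in U$ whose $v$-th coordinate is zero. As $U$ is open, we may assume that the other coordinates of $a$ are nonzero. Given $z\in E_v\setminus\{0\}$, take a small $\delta\in E_v\setminus\{0\}$ and put $\delta'=z\delta/(\delta-z)$. Then $a+\delta$ and $a+\delta'$ lie in $U$, their sum is invertible, and
$$\frac{(a+\delta)(a+\delta')}{(a+\delta)+(a+\delta')}=\frac a2+z.$$
Approximating $a+\delta$ and $a+\delta'$ by points of $P$, we obtain $\lambda(a)/2+\lambda(z)\ge0$. Since $z$ is arbitrary, $\lambda$ vanishes on $E_v$.

(b) The case $P=\{0\}$ is trivial. Otherwise, dividing $P$ by one of its nonzero elements, we may assume that $1\in P$. By (a), no nonzero functional is nonnegative on $P$. Hence $U=E\otimes\R$, and $P=E$ by \eqref{eq:interior}.
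\hfill $\square$

The following theorem extends the first case of \cite[Theorem 1]{Sharov} from quadratic fields to all number fields.

\begin{thm}\label{thm:all}
Positive algebraic numbers $x_1,\ldots,x_n$ tile every rectangle with ratio in $K$ if and only if, for every embedding $\sigma\colon K\to\C$ other than the inclusion, there are $j$ and $l$ such that
\begin{equation}\label{eq:mixed}
\re\sigma(x_j)>0>\re\sigma(x_l).
\end{equation}
In this case guillotine tilings suffice.
\end{thm}

{\it Proof.}
Let $\sigma$ be different from the inclusion. Since $K$ is dense in $K\otimes\R$, there are positive $r\in K$ with $\re\sigma(r)$ of either sign. By Lemma \ref{lem:nec}(b), condition \eqref{eq:mixed} is necessary.

Conversely, \eqref{eq:mixed} implies \eqref{H}, so $1\in S$ by Lemma \ref{lem:suff}. By Lemma \ref{lem:cone}(a), the span of $S$ is a field, and hence equals $K$. The real convex cone generated by $\sigma(S)$ is invariant under complex conjugation, because $1/z$ is a positive multiple of $\overline z$. By \eqref{eq:mixed} it contains $\R$, so it is $\R$ or $\C$. Thus all embeddings except the inclusion are two-sided for $S$. Lemma \ref{lem:cone}(a) now shows that the functionals nonnegative on $S$ are exactly the nonnegative multiples of the inclusion. By \eqref{eq:interior}, $S$ contains every positive element of $K$.
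\hfill $\square$

\section{Tilings with Two Real Ratios}\label{sec:Two}

In this section $n=2$, and we write $x,y$ for $x_1,x_2$. When $K$ is not algebraic, there can be places that send $x$ and $y$ into $\Pi$ even though \eqref{H} holds. This happens for $y=1-x$, where both ratios can be sent to $\infty$. We will show that such a place cannot send all of $S$ into $\Pi$.

Assume for the moment that \eqref{H} holds and that $x$ and $y$ are transcendental and algebraically dependent. Let $X$ be the set of complex points of the nonsingular projective curve over $\Q$ with function field $K$. It is a compact Riemann surface, possibly disconnected. The elements of $K$ are meromorphic functions on $X$, and $x,y$ are nonconstant on each component. The places of $K$ are exactly the evaluations at points of $X$.

We call $\eta\in X$ \emph{generic} if $x(\eta)$ is a transcendental number. Evaluation at a generic point is an embedding of $K$, and only countably many points are not generic. If $\xi$ is not generic, then the finite values $f(\xi)$, $f\in K$, form a number field $k\subseteq\C$. For each embedding $\sigma\colon k\to\C$ there is then a point $\xi^\sigma\in X$ with $f(\xi^\sigma)=\sigma(f(\xi))$ for all $f\in K$, where $\sigma(\infty)=\infty$.

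We call $\eta$ \emph{critical} if $x(\eta),y(\eta)\in\Pi$. By \eqref{H}, a critical point is not generic, so there are at most countably many critical points. Finally, $D=d/dx$ denotes the derivation of $K$ with $Dx=1$.

\begin{lem}\label{lem:local}
Let $\eta$ be a critical point at which $x$ and $y$ are finite. Choose a local coordinate $h$ at $\eta$ such that $x=x(\eta)+h^m$, and consider the $2m$ short rays from $\eta$ on which $h^m\in i\R$.
\begin{itemize}
\item[(a)] The numbers $x(\eta)$ and $y(\eta)$ lie in $i\R$.
\item[(b)] On each ray, $\re y$ is not identically zero, and $\re s\ge0$ for every $s\in S$, wherever $s$ is finite. In particular, $\re s(\eta)\ge0$ if $s\in S$ is finite at $\eta$.
\item[(c)] If $s\in S$ and $s(\eta)\in i\R$, then the order of $s-s(\eta)$ at $\eta$ is infinite or divisible by $m$, and $Ds(\eta)$ is finite and real.
\item[(d)] $Dy(\eta)<0$.
\end{itemize}
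\end{lem}

{\it Proof.}
(a) Suppose that $\re y(\eta)<0$. Since $x$ is an open map, there is a nonempty open set near $\eta$ on which $\re x<0$ and $\re y<0$. This gives uncountably many critical points, a contradiction. The case $\re x(\eta)<0$ is symmetric.

(b) On a ray we have $\re x=0$. By \eqref{H}, $\re y>0$ at its generic points. Evaluation at such a point is an embedding, and the condition $\re z\ge0$ is preserved by sums and reciprocals. Hence $\re s\ge0$ there for all $s\in S$. It remains to note that the generic points are dense in the ray.

(c) We may assume that $s=s(\eta)+ch^l+\cdots$ with $c\ne0$ and $l\ge1$. The rays have the directions $h_r=e^{i\pi(2r+1)/(2m)}$, $r=0,\ldots,2m-1$, and $\re(ch_r^l)\ge0$ for all $r$ by (b). If $2m$ does not divide $l$, then $\sum_rh_r^l=0$, so all the numbers $ch_r^l$ are imaginary. In this case $h_1^l/h_0^l=e^{i\pi l/m}$ is real. Thus $m$ divides $l$ in all cases. If $l>m$, then $Ds(\eta)=0$. If $l=m$, then $Ds(\eta)=c$, and $c$ is real because $ch_0^m=ic$ is imaginary.

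(d) By (c), the order of $y-y(\eta)$ is a multiple of $m$. Interchanging $x$ and $y$, we see that it equals $m$. So $Dy(\eta)$ is real and nonzero. If it were positive, then $\re x$ and $\re y$ would both be negative at the points where $h^m$ is small and negative, and hence on an open set. This is impossible.
\hfill $\square$

\begin{thm}\label{thm:two}
Let $x$ and $y$ be arbitrary positive real numbers. The following statements are equivalent:
\begin{itemize}
\item[(i)] $x,y$ tile a square.
\item[(ii)] The square has a guillotine tiling by $x,y$.
\item[(iii)] No field embedding $\sigma\colon\Q(x,y)\to\C$ satisfies both $\re\sigma(x)\le0$ and $\re\sigma(y)\le0$.
\end{itemize}
\end{thm}

{\it Proof.}
In view of Lemma \ref{lem:nec}(a), we only have to prove (iii)$\Rightarrow$(ii). Assume (iii), which is \eqref{H}. Then $x$ and $y$ are algebraically dependent, for otherwise $(x,y)\mapsto(-x,-y)$ would define an embedding. If both are algebraic, Theorem \ref{thm:alg} applies. If only one of them, say $x$, is algebraic, then every embedding of $\Q(x)$ extends to one that sends $y$ to $-y$. In this case $x$ alone satisfies \eqref{H}, and Theorem \ref{thm:alg} applies again. We are left with the situation described before Lemma \ref{lem:local}.

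Suppose that $1\notin S$. By Theorem \ref{thm:null}, there is $\xi\in X$ such that $s(\xi)\in\Pi$ for all $s\in S$. This point is critical. Replacing $x$ or $y$ by its reciprocal changes neither $S$ nor \eqref{H}, so we may assume that $x$ and $y$ are finite at $\xi$. Let $k$ be the field of values at $\xi$, let $h$ and $m$ be as in Lemma \ref{lem:local} for $\eta=\xi$, and put
$$S_0=\{s\in S\colon s(\xi)\ne\infty\},\qquad P=\{s(\xi)\colon s\in S_0\}\subseteq k.$$
By Lemma \ref{lem:local}(b), $P\subseteq i\R$. By Lemma \ref{lem:local}(c), $Ds$ is finite at $\xi$ for every $s\in S_0$. Put also
$$Z=\{s\in S_0\colon s(\xi)=0\},\qquad L=\{Ds(\xi)\colon s\in Z\}\subseteq k.$$
The set $P$ is a series-parallel cone, and $P\setminus\{0\}$ is closed under inversion. Hence, for each embedding $\sigma\colon k\to\C$, the real convex cone generated by $\sigma(P)$ is invariant under complex conjugation.

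{\bf Claim 1.} Every embedding $\sigma\colon k\to\C$ is of one of the following two types:
\begin{itemize}
\item[(A)] $\sigma(P)\subseteq i\R$, and so $\xi^\sigma$ is critical;
\item[(B)] the real convex cone generated by $\sigma(P)$ is $\R$ or $\C$.
\end{itemize}

If the real parts of the elements of $\sigma(P)$ take both signs, then invariance under conjugation gives (B). If they are all nonpositive, then $\xi^\sigma$ is critical, and Lemma \ref{lem:local}(b) gives (A). Suppose that they are all nonnegative. As $P\subseteq i\R$, complex conjugation restricts to an automorphism of $\Q(P)$ that changes the sign of every element of $P$. Composing it with $\sigma$ and extending the result to $k$, we obtain an embedding $\sigma'$ with $\sigma'=-\sigma$ on $P$. By the previous case $\sigma'$ is of type (A), and hence so is $\sigma$.

{\bf Claim 2.} $P$ is a vector space over $\Q$.

For $\sigma$ of type (A), invariance under conjugation shows that the cone generated by $\sigma(P)$ is $\{0\}$ or $i\R$. So every embedding is two-sided for $P$, and Lemma \ref{lem:cone}(b) applies. In particular, $Z$ is not empty.

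{\bf Claim 3.} $L$ is a nonzero vector space over $\Q$.

If $s\in Z$ and $Ds(\xi)=\kappa$, then $s=\kappa h^m+O(h^{m+1})$. Taking sums, rational multiples and parallel sums of elements of $Z$, we see that $L$ is a series-parallel cone. Fix an embedding $\sigma\colon k\to\C$ and a real linear functional $\mu\colon\C\to\R$ that is nonnegative on $\sigma(L)$. We will show that $\mu$ vanishes on $\sigma(L)$. It will follow that $\sigma$ is two-sided for $L$.

For $s\in S_0$ put $\ell(s)=\mu(Ds(\xi^\sigma))$, so that $\ell\ge0$ on $Z$. For $p\in k$, let $\|p\|$ be the largest modulus of a conjugate of $p$. Choose a basis $p_1,\ldots,p_r$ of $P$ over $\Q$, and $2r$ elements of $S_0$ with the values $\pm p_1,\ldots,\pm p_r$ at $\xi$. Any $s\in S_0$ can be brought into $Z$ by adding these elements with nonnegative rational coefficients of size $O(\|s(\xi)\|)$. Therefore there is a constant $C$ such that
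\begin{equation}\label{eq:lower}
\ell(s)\ge-C\|s(\xi)\|,\qquad s\in S_0.
\end{equation}

Let $\sigma$ be of type (B). Take $a\in Z$ and $b\in S_0\setminus Z$, and apply \eqref{eq:lower} to $s=1/(a+\varepsilon b)$ with a rational $\varepsilon>0$. We have $\|s(\xi)\|=O(1/\varepsilon)$ and
$$Ds(\xi^\sigma)=-\frac{Da(\xi^\sigma)+\varepsilon Db(\xi^\sigma)}{\varepsilon^2b(\xi^\sigma)^2}.$$
Multiplying \eqref{eq:lower} by $\varepsilon^2$ and letting $\varepsilon\to0$, we get $\mu\big(Da(\xi^\sigma)/b(\xi^\sigma)^2\big)\le0$. By Claim 2, $\sigma(P)$ is dense in $\R$ or in $\C$, so $b(\xi^\sigma)$ can be taken arbitrarily close to $1$. Hence $\ell(a)\le0$. Thus $\mu$ vanishes on $\sigma(L)$.

Let $\sigma$ be of type (A), and let $u$ be either $x$ or $y$. We show that $\ell(u)\ge0$. This is clear if $u\in Z$. Otherwise $c_0=-u(\xi^\sigma)^2$ is positive. For a positive rational $c\ne c_0$, the element $s=(u+c/u)^{-1}=u/(u^2+c)$ belongs to $S_0$. For every embedding $\tau$ of $k$, the number $u(\xi^\tau)^2+c$ either equals $c-c_0$ or stays away from zero as $c\to c_0$. Consequently,
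$$\|s(\xi)\|=O\Big(\frac1{|c-c_0|}\Big),\qquad \ell(s)=\frac{c+c_0}{(c-c_0)^2}\,\ell(u).$$
Letting $c\to c_0$ in \eqref{eq:lower}, we obtain $\ell(u)\ge0$. Now $Dx=1$, while $Dy(\xi^\sigma)<0$ by Lemma \ref{lem:local}(d). The inequalities $\ell(x)\ge0$ and $\ell(y)\ge0$ thus force $\mu(1)=0$. Since $\sigma(L)\subseteq\R$ by Lemma \ref{lem:local}(c), $\mu$ vanishes on $\sigma(L)$.

By Lemma \ref{lem:cone}(b), $L$ is a vector space. The inclusion $k\subseteq\C$ is of type (A), so we have also shown that $\mu(1)=0$ whenever $\mu$ is nonnegative on $L$. As this fails for $\mu=\re$, we have $L\ne\{0\}$. Claim 3 is proved.

We now reach a contradiction. Fix one of the rays at $\xi$, and parametrize it by $\rho=|h|$. For $s\in S_0$, let $\nu(s)\in\{0,1,\ldots,\infty\}$ be the order of vanishing at $\rho=0$ of the real analytic function $\re s$ on this ray. By Lemma \ref{lem:local}(b), these functions are nonnegative and $\nu(y)<\infty$. Hence
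$$\nu(s+s')=\min\{\nu(s),\nu(s')\},\qquad \nu_0:=\min_{s\in S_0}\nu(s)<\infty.$$
Start with an element of $S_0$ of order $\nu_0$. By Claims 2 and 3, we can add elements of $S_0$ to it so as to obtain $a\in Z$ with $\nu(a)=\nu_0$ and $Da(\xi)=\kappa\ne0$. By Claim 3, there is $b\in Z$ with $Db(\xi)=-\kappa$. Both $a$ and $b$ vanish at $\xi$ to order exactly $m$. Their sum vanishes to a higher order, and so to order at least $2m$ by Lemma \ref{lem:local}(c). It follows that
$$s=\frac1a+\frac1b=\frac{a+b}{ab}\in S_0.$$
On the ray we have $\re s\ge\re(1/a)=\re a/|a|^2$. Therefore $\nu(s)\le\nu_0-2m$, contrary to the definition of $\nu_0$. Thus $1\in S$.
\hfill $\square$

\begin{cor}\label{cor:rational}
Let $x>0$ be transcendental, and let $F\in\Q(z)$ satisfy $F(x)>0$. Then $x$ and $F(x)$ tile a square if and only if $F$ is not an odd function and $\re F(z)>0$ whenever $\re z<0$.
\end{cor}

{\it Proof.}
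Condition \eqref{H} says that $\re F(z)>0$ for all transcendental $z$ with $\re z\le0$. If this holds, then $F$ maps the open left half-plane into the open right one, by density and the open mapping theorem. Also, $F$ is not odd, since an odd $F$ is imaginary on $i\R$. Conversely, suppose that $F$ has the two stated properties, and let $z\in i\R$ be transcendental. Then $2\re F(z)=F(z)+F(-z)$ is nonnegative by continuity. It is nonzero, being the value of a nonzero element of $\Q(z)$ at a transcendental point.
\hfill $\square$

Theorems \ref{thm:alg} and \ref{thm:two} have no common extension to three real ratios.

\begin{ex}\label{ex:three}
Let $t\in(0,1)$ be transcendental. Then
$$x_1=t,\qquad x_2=t^2,\qquad x_3=\frac{t^3}{1-t}$$
satisfy \eqref{H} but do not tile a square.
\end{ex}

{\it Proof.}
Let $z=\sigma(t)$, and suppose that $\re z\le0$ and $\re z^2\le0$. Then $\theta=|\arg z|$ lies in $[\pi/2,3\pi/4]$, and
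$$\re\frac1{\sigma(x_3)}=|z|^{-3}\cos3\theta-|z|^{-2}\cos2\theta.$$
On this interval $\cos3\theta\ge0$ and $-\cos2\theta\ge0$, and they do not vanish simultaneously. So \eqref{H} holds.

Suppose that the unit square is tiled. The $i$-th tile has sides $w_i$ and $x_{j(i)}w_i$, in some order. Put $r_i=\pr(w_i)\in\Q(t)$. Apply \eqref{eq:area} to the maps $f(u)=\pr(u)(t_1)$ and $g(v)=\pr(v)(t_2)$, with values in the field $\Q(t_1,t_2)$ of rational functions. Adding the same identity with $t_1$ and $t_2$ interchanged, we get
$$\sum_i\big(x_{j(i)}(t_1)+x_{j(i)}(t_2)\big)\,r_i(t_1)\,r_i(t_2)=2.$$
Discard the terms with $r_i=0$, and let $c_it^{e_i}$ be the lowest term of the Laurent expansion of $r_i$ at $0$. Put $t_1=\varepsilon$ and $t_2=\lambda\varepsilon$ with $\lambda>0$. As $\varepsilon\to0$, the $i$-th summand is asymptotic to
$$c_i^2\big(\lambda^{e_i}+\lambda^{e_i+j(i)}\big)\,\varepsilon^{2e_i+j(i)}.$$
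All these coefficients are positive, so the least of the exponents $2e_i+j(i)$ must be $0$. This exponent can occur only for $j(i)=2$ and $e_i=-1$. We conclude that a positive multiple of $\lambda^{-1}+\lambda$ equals $2$ for all $\lambda>0$, which is absurd.
\hfill $\square$

\begin{rem}
For three or more ratios that are not all algebraic, we have only the necessary condition of Lemma \ref{lem:nec} and the sufficient condition of Lemma \ref{lem:suff}. Example \ref{ex:three} shows that the first is not sufficient, and the pair $x,1-x$ shows that the second is not necessary. We also do not describe all the rectangles that can be tiled, except in the situation of Theorem \ref{thm:all}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AM} M. F. Atiyah and I. G. Macdonald. {\em Introduction to commutative algebra.} Addison-Wesley, Reading, MA, 1969.

\bibitem{BD} R. Bott and R. J. Duffin. Impedance synthesis without use of transformers. {\em J. Appl. Phys.} 20 (1949), 816.

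\bibitem{BSST} R. L. Brooks, C. A. B. Smith, A. H. Stone, and W. T. Tutte. The dissection of rectangles into squares. {\em Duke Math. J.} 7 (1940), 312--340.

\bibitem{Dehn} M. Dehn. \"Uber Zerlegung von Rechtecken in Rechtecke. {\em Math. Ann.} 57 (1903), 314--332.

\bibitem{FLR} C. Freiling, M. Laczkovich, and D. Rinne. Rectangling a rectangle. {\em Discrete Comput. Geom.} 17 (1997), 217--225.

\bibitem{FR} C. Freiling and D. Rinne. Tiling a square with similar rectangles. {\em Math. Res. Lett.} 1 (1994), 547--558.

\bibitem{GKVVW} A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, and H. J. Woerdeman. Matrix-valued Hermitian Positivstellensatz, lurking contractions, and contractive determinantal representations of stable polynomials. In {\em Oper. Theory Adv. Appl.}, Vol.~255, pp. 123--136, Birkh\"auser, 2016.

\bibitem{KK} K. Keating and J. L. King. Shape tiling. {\em Electron. J. Combin.} 4 (1997), no. 2, R12.

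\bibitem{LS} M. Laczkovich and G. Szekeres. Tilings of the square with similar rectangles. {\em Discrete Comput. Geom.} 13 (1995), 569--572.

\bibitem{PS} M. Prasolov and M. Skopenkov. Tiling by rectangles and alternating current. {\em J. Combin. Theory Ser. A} 118 (2011), no. 3, 920--937.

\bibitem{Pur} K. Purbhoo. A Nullstellensatz for amoebas. {\em Duke Math. J.} 141 (2008), no. 3, 407--445.

\bibitem{Rudin} W. Rudin. {\em Function theory in polydiscs.} W. A. Benjamin, New York, 1969.

\bibitem{Sharov} F. Sharov. Dissection of a rectangle into rectangles with given side ratios. Preprint, 2016, arXiv:1604.00316.

\bibitem{SD} Z. Su and R. Ding. Tilings of orthogonal polygons with similar rectangles or triangles. {\em J. Appl. Math. Comput.} 17 (2005), 343--350.

\end{thebibliography}
\end{document}
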